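\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The $\alpha$-patch model beyond blowup]{The one-dimensional $\alpha$-patch model beyond blowup:
Oleinik estimate, uniqueness, and the inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth solutions of the nonlocal transport equation
$\partial_tu=(\Lambda^{-\alpha}u)\partial_xu$, $0<\alpha<1$, are known to form
singularities. We study what happens afterwards. For all Schwartz data we prove
the Oleinik estimate $\partial_x\Lambda^{-\alpha}u\ge -2/((1-\alpha)t)$,
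uniformly in the viscosity, and we construct global entropy solutions. For data
with at most one nondegenerate hump of each sign, of any size and with no
symmetry, we prove that the entropy solution is unique for all time.
Consequently the viscous solutions converge to it through all of its
singularities, and the limit is the same for every critical or subcritical
dissipation. All results hold in the full range $0<\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{main}
\partial_tu=(\Lambda^{-\alpha}u)\,\partial_xu-\nu\Lambda^\beta u,
\qquad u(0)=u_0,\qquad x\in\R,
\end{equation}
where $\Lambda=(-\partial_{xx})^{1/2}$, $0<\alpha<1$, $0\le\beta\le2$ and
$\nu\ge0$. Dong and Li \cite{DL} studied it as a one-dimensional model of the
$\alpha$-patch equations \cite{CFMR}, which lie between the 2D Euler and the
surface quasi-geostrophic equations. They found the exact threshold for
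regularity. If $\nu>0$ and $\beta\ge1-\alpha$, smooth solutions are global. If
$\nu=0$ or $\beta<1-\alpha$, some of them blow up. Hoang and Radosz \cite{HR}
later gave a barrier proof of the inviscid blowup, with a lower bound on the
profile.

This leaves the question of whether the inviscid equation determines the
evolution after the blowup. In particular, do the global viscous solutions have
a limit as $\nu\to0$? For Burgers' equation, which is the case $\alpha=0$, the
answer is classical: Oleinik's one-sided bound on the velocity gradient holds
uniformly in $\nu$ and selects a unique weak solution \cite{Ol}. Similar bounds
are available when a local flux is perturbed by a nonlocal source; see \cite{FN}
and its references.

Much less is known when the velocity itself is nonlocal. If $u$ is
nondecreasing, then $\partial_xu$ is a nonnegative solution of an attractive
aggregation equation. Such equations can be continued uniquely by gradient flow
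or duality methods \cite{CDFLS,JV}. These methods use the sign of
$\partial_xu$, so they apply to no nonzero $u$ that decays at infinity. For the
related model of C\'ordoba, C\'ordoba and Fontelos \cite{CCF}, Silvestre and
Vicol \cite[Section 7]{SV} raised the questions of a one-sided bound on the
velocity gradient and of the vanishing viscosity limit. We know of no earlier
result on the continuation of the singular solutions of \cite{DL}.

We call $u\in C([0,\infty);L^1(\R))$ an \emph{entropy solution} if
\begin{itemize}
\item the total variation of $u(t)$ is bounded uniformly in $t$;
\item $\partial_tu=(\Lambda^{-\alpha}u)\partial_xu$ in the sense of distributions;
\item $\partial_x\Lambda^{-\alpha}u\ge-L$ for some constant $L\ge0$.
\end{itemize}
The product makes sense because $\Lambda^{-\alpha}u$ is continuous.

Let $\mathcal D$ be the set of Schwartz functions $u_0$ such that each of the
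sets $\{u_0>0\}$ and $\{u_0<0\}$ contains at most one critical point, at which
$u_0''\ne0$. Thus $u_0$ has at most one hump of each sign. There is no condition
on the size, order or symmetry of the humps. The class contains $Ae^{-x^2}$,
$Axe^{-x^2}$, and compactly supported data satisfying the blowup criterion of
\cite{DL}.

For $\nu>0$ and $1-\alpha\le\beta\le2$, let $u^\nu$ denote the global smooth
solution of \eqref{main}. Our main results are the next two theorems.

\begin{thm}[Global uniqueness and the inviscid limit]\label{thm1}
Let $0<\alpha<1$ and $u_0\in\mathcal D$. There is exactly one entropy solution
$u$ with $u(0)=u_0$. For every $\beta\in[1-\alpha,2]$ and every $T<\infty$,
\[
\lim_{\nu\to0}\ \sup_{0\le t\le T}\|u^\nu(t)-u(t)\|_{L^1}=0 .
\]
\end{thm}

\begin{thm}[Oleinik estimate and global existence for all data]\label{thm2}
Let $0<\alpha<1$, let $u_0$ be any Schwartz function, and set
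$L=\|(\partial_x\Lambda^{-\alpha}u_0)_-\|_\infty$.
\begin{itemize}
\item[a)] For all $\nu\ge0$ and $0\le\beta\le2$, the smooth solution of
\eqref{main} satisfies
\begin{equation}\label{oleinik}
\partial_x\Lambda^{-\alpha}u(t,x)\ \ge\ -\frac{L}{1+\frac{1-\alpha}2Lt}
\ \ge\ -\frac2{(1-\alpha)t}
\end{equation}
as long as it exists.
\item[b)] Let $1-\alpha\le\beta\le2$. Every sequence $\nu\to0$ has a subsequence
along which $u^\nu$ converges in $C([0,T];L^1)$, for all $T$, to an entropy
solution. The limit satisfies \eqref{oleinik} and agrees with the smooth
inviscid solution while the latter exists.
\item[c)] If $\partial_x\Lambda^{-\alpha}u_0>\frac2{(1-\alpha)t}$ on an
interval, then at time $t$ the flow of any such limit maps this interval to a
single point.
\end{itemize}
\end{thm}

The hypothesis of c) holds for large $t$ whenever $u_0\ne0$. So every nonzero
solution in Theorem \ref{thm1} passes through singularities.

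The proof of Theorem \ref{thm2} rests on the following inequality. Let
\[
K(x)=c_\alpha|x|^{\alpha-1},\qquad
c_\alpha=\frac{\Gamma(\frac{1-\alpha}2)}{2^\alpha\sqrt\pi\,\Gamma(\frac\alpha2)},
\]
be the kernel of $\Lambda^{-\alpha}$, and let $Ag(y)=\frac1y\int_0^yg$ be the
Hardy average of $g$.

\begin{prop}[An endpoint weighted inequality]\label{prop1}
For $0<\alpha<1$ and every real $g\in H^2(\R)$,
\begin{equation}\label{key}
\int_\R K(y)\,Ag(y)\,\Lambda^\alpha g(y)\,dy\ \ge\ \frac12\,g(0)^2 .
\end{equation}
The constant $\frac12$ is optimal.
\end{prop}

\begin{rem}
Take $g=\partial_x\Lambda^{-\alpha}u$ with $u$ odd. The left-hand side of
\eqref{key} is then a multiple of
$\int_0^\infty x^{\alpha-\delta}\Lambda^{-\alpha}u\,\partial_xu\,dx$ with
$\delta=2$. Dong and Li \cite[Proposition 1.3]{DL} proved the coercivity of this
form for $2\alpha<\delta<2$, and suggested that the parity assumption could be
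removed. We use their Mellin transform method, which goes back to \cite{CCF};
see \cite{LR,AC} for related inequalities. To obtain a maximum principle we need
both the endpoint and the absence of parity. If $Ag$ is replaced by $g$, then
\eqref{key} follows from the pointwise inequality of C\'ordoba and C\'ordoba
\cite{CC}.
\end{rem}

For Burgers' equation the one-sided bound implies uniqueness directly. That
argument is not available for $\alpha>0$. The difference of two smooth solutions
with mean $\bar u$ satisfies
\[
\frac d{dt}\|u-\tilde u\|_{L^1}\le
2\int|u-\tilde u|\,\Lambda^{-\alpha}(\partial_x\bar u)_-\,dx .
\]
The coefficient here is not controlled by \eqref{oleinik}, because a shock
compresses the neighboring \emph{decreasing} part of the graph without bound.

The proof of Theorem \ref{thm1} shows that, truncated at scale $\varepsilon$ and
integrated over a short time, this coefficient is at most a small multiple of
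$\log(1/\varepsilon)$, up to an additive constant. This suffices for an argument
of Osgood--Yudovich type \cite{Yu}. The main work is to exclude a continuous
cusp at the top of a hump. The method of moving planes \cite{GNN}, applied in
the Lagrangian variable, shows that no cusp forms before a shock reaches the
top. A monotonicity formula then shows that this shock cannot die out while the
hump survives.

\begin{rem}
We do not prove uniqueness for all data. With several humps of one sign, our
argument does not exclude a cusp created by two shocks that die out at the same
point. We also do not treat uniqueness after blowup when $\nu>0$ and
$\beta<1-\alpha$.
\end{rem}

Section \ref{sec2} contains the proofs of Proposition \ref{prop1} and Theorem
\ref{thm2}. Section \ref{sec3} collects the lemmas on the top of a hump. Theorem
\ref{thm1} is proved in Section \ref{sec4}.

\subsection*{Notations}
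We write $F\lesssim G$ for $F\le CG$, and $F\approx G$ for
$F\lesssim G\lesssim F$. The positive constants $c,C$ may depend on $\alpha$, on
the solution and on a fixed final time. We put
\[
b=\Lambda^{-\alpha}u=K*u,\qquad \mu=\partial_xb=K*\partial_xu,\qquad
\gamma=\tfrac{1-\alpha}2 .
\]
Particles move with velocity $-b$, so $\mu$ is the rate of compression. We also
put
\[
k(x)=\int_0^xK=\frac{xK(x)}\alpha,\qquad
K_\varepsilon(x)=K(|x|+\varepsilon),\qquad k_\varepsilon(x)=\int_0^xK_\varepsilon .
\]
For an interval $I$ of length $\ell$, a point $y\in\bar I$ and any $x\in\R$,
\begin{equation}\label{mean}
\frac{K(\ell)}\alpha\le\frac1\ell\int_IK(z-y)\,dz\le\frac{2K(\ell)}\alpha,
\qquad \int_IK(z-x)\,dz\le C_\alpha\,\ell\,K_\ell(y-x).
\end{equation}

We use the following facts from \cite[Theorems 1.2 and 2.2]{DL}. For Schwartz
data, \eqref{main} has a unique local smooth solution. It is continuous in time
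with values in $L^p\cap H^n$ for all $1<p<1/\alpha$ and all $n$. It is global if
$\nu>0$ and $1-\alpha\le\beta\le2$.

\section{One-sided estimate and global existence}\label{sec2}

\begin{proof}[Proof of Proposition \ref{prop1}]
We have $|Ag(y)|\lesssim\|g\|_{H^1}(1+|y|)^{-1/2}$ and
$K(y)(1+|y|)^{-1/2}\in L^1+L^2$. Hence both sides of \eqref{key} are continuous
on $H^2$, and we may assume $g\in C_c^\infty$. The operators $A$ and
$\Lambda^\alpha$ preserve parity, so we may also assume that $g$ is even (sign
$+$) or odd (sign $-$).

For $\alpha-1<\re q<0$ let $G(q)=\int_0^\infty g(y)y^{-q-1}\,dy$. The same
transform of $Ag$ is $G(q)/(1+q)$. For $0<\re z<1$, the Fourier transforms of
$|y|^{-z}$ and $\sgn(y)|y|^{-z}$ are
\[
\sqrt\pi\,2^{1-z}\frac{\Gamma(\frac{1-z}2)}{\Gamma(\frac z2)}|\xi|^{z-1}
\qquad\text{and}\qquad
-i\sqrt\pi\,2^{1-z}\frac{\Gamma(1-\frac z2)}{\Gamma(\frac{1+z}2)}\sgn(\xi)|\xi|^{z-1}.
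\]
Using these with $z=1+q-\alpha$ and $z=1+q$, we find that the transform of
$y^\alpha\Lambda^\alpha g$ is $m_\pm(q)G(q)$, where
\[
m_+(q)=2^\alpha\frac{\Gamma(\frac{1+q}2)\,\Gamma(\frac{\alpha-q}2)}
{\Gamma(\frac{1-\alpha+q}2)\,\Gamma(-\frac q2)},\qquad
m_-(q)=2^\alpha\frac{\Gamma(1+\frac q2)\,\Gamma(\frac{1+\alpha-q}2)}
{\Gamma(1+\frac{q-\alpha}2)\,\Gamma(\frac{1-q}2)}.
\]
Parseval's identity on the line $q=-\varepsilon+i\lambda$ gives
\[
\int_\R|y|^{2\varepsilon}K\,Ag\,\Lambda^\alpha g\,dy
=\frac{c_\alpha}\pi\int_\R\re\frac{m_\pm(q)}{1+\bar q}\,|G(q)|^2\,d\lambda .
\]
The function $G(q)=q^{-1}\int_0^\infty g'(y)y^{-q}\,dy$ decays rapidly in
$\lambda$, uniformly for small $\varepsilon$, while $m_\pm$ grow at most
polynomially. Near $q=0$,
\[
G(q)=-\frac{g(0)}q+O(1),\qquad m_+(q)=-\frac q{2c_\alpha}+O(|q|^2).
\]
In the odd case $g(0)=0$. So in both cases the integrand equals
$\frac{g(0)^2}{2c_\alpha}\frac\varepsilon{\varepsilon^2+\lambda^2}+O(1)$ for
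$|\lambda|\le1$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{identity}
\int_\R K\,Ag\,\Lambda^\alpha g\,dy=\frac12g(0)^2+
\frac{c_\alpha}\pi\int_\R\re\frac{m_\pm(i\lambda)}{1-i\lambda}\,|G(i\lambda)|^2\,d\lambda .
\end{equation}

We show that the last integrand is nonnegative. By symmetry let
$\lambda=2\tau>0$. Put $\Phi(x)=\im\log\Gamma(x+i\tau)$ for $x\ge0$. Then
\[
\Phi'(x)=\sum_{n\ge0}\frac\tau{(x+n)^2+\tau^2}
\]
is positive and decreasing, and $\Phi(x+1)-\Phi(x)=\arg(x+i\tau)\le\pi/2$.
Therefore $\Psi(x)=\Phi(x+\frac\alpha2)-\Phi(x)$ is decreasing, with values in
$(0,\pi/2)$. Since $\alpha<1$, both
\[
\arg m_+(i\lambda)=\Psi\big(\tfrac{1-\alpha}2\big)-\Psi(0)
\qquad\text{and}\qquad
\arg m_-(i\lambda)=\Psi\big(1-\tfrac\alpha2\big)-\Psi\big(\tfrac12\big)
\]
lie in $(-\pi/2,0)$. Division by $1-i\lambda$ adds $\arctan\lambda\in(0,\pi/2)$
to the argument. So the real parts in \eqref{identity} are positive, and
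\eqref{key} follows.

For optimality, take $g(y)=\chi(N^{-1}\log|y|)$, where $\chi$ is smooth, equals
$1$ on $(-\infty,0]$ and vanishes on $[1,\infty)$. Then
$|G(i\lambda)|=|\widehat{\chi'}(N\lambda)|/|\lambda|$. Since
$\re\frac{m_+(i\lambda)}{1-i\lambda}\lesssim\lambda^2$, the last term in
\eqref{identity} is $O(1/N)$.
\end{proof}

Next we record the Lagrangian description of an entropy solution $u$. The
function $b$ belongs to $C([0,\infty);L^\infty)$. Since $\partial_xu$ is a finite
measure, $\mu(t)\in L^1_{\rm loc}$ and
\begin{equation}\label{holder}
|b(t,x)-b(t,y)|\lesssim|x-y|^\alpha .
\end{equation}
Since $\mu\ge-L$, the problem $\partial_tX=-b(t,X)$, $X(0,a)=a$ has a unique
solution forward in time. The map $X(t,\cdot)$ is onto, and
\begin{equation}\label{sticky}
0\le X(t,a')-X(t,a)\le e^{L(t-s)}\big(X(s,a')-X(s,a)\big),\qquad a\le a',\ s\le t .
\end{equation}
In particular, particles that meet stay together. We refer to $a$ as a
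\emph{label}. The next lemma is standard for one-sided Lipschitz fields
\cite{PR,BJ}.

\begin{lem}\label{lagr}
Let $u$ be an entropy solution. Let $\theta\in C([0,\infty);L^1)$ have uniformly
bounded variation and solve $\partial_t\theta=b\,\partial_x\theta$ with Schwartz
datum $\theta_0$. If $X(t,\cdot)^{-1}(x)=[a_-,a_+]$, then
$\theta(t,x\pm)=\theta_0(a_\pm)$. Moreover, all jumps of $u$ are upward:
\begin{equation}\label{up}
u(t,x-)\le u(t,x+).
\end{equation}
\end{lem}

\begin{proof}
Let $b_n$ be mollifications of $b$ in $x$, and let $X_n$ be the flow of $-b_n$.
Then $b_n\to b$ and $X_n\to X$ uniformly on bounded time intervals. Given
$\psi\in C_c^\infty$, solve $\partial_s\psi_n=b_n\partial_x\psi_n$ backward from
$\psi_n(t)=\psi$. Since $\partial_xb_n\ge-L$, we have
$|\partial_x\psi_n|\le e^{Lt}\|\psi'\|_\infty$. Hence
\[
\langle\partial_x\theta(t),\psi\rangle-\int\psi(X_n(t,a))\theta_0'(a)\,da
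=\int_0^t\langle\partial_x\theta,(b_n-b)\partial_x\psi_n\rangle\,ds\longrightarrow0 .
\]
So $\partial_x\theta(t)$ is the image of $\theta_0'\,da$ under $X(t,\cdot)$,
which gives the first claim. By dominated convergence,
$(b(x+r)-b(x-r))/(2k(r))\to u(x+)-u(x-)$ as $r\downarrow0$. Thus $\mu\ge-L$
implies \eqref{up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
a) Let $\mathcal L=\partial_t-b\,\partial_x+\nu\Lambda^\beta$. Applying
$\partial_x\Lambda^{-\alpha}$ to \eqref{main}, we get
\[
\mathcal L\mu(x)=\int K'(x-y)\big(b(y)-b(x)\big)\partial_yu(y)\,dy
=(1-\alpha)\int K\,Ag\,\Lambda^\alpha g\,dy,
\]
where $g=\mu(t,x+\cdot)$. By Proposition \ref{prop1},
\begin{equation}\label{riccati}
\mathcal L\mu\ge\gamma\mu^2 .
\end{equation}
The function $-L/(1+\gamma Lt)$ satisfies the opposite inequality, and $\mu$
vanishes at infinity. So \eqref{oleinik} follows from the maximum principle.

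b) Let $0<\nu\le1$, and let $\mathcal L$ be formed with the drift $b^\nu$ of
$u^\nu$. Let $\theta^\nu$ solve the linear equation $\mathcal L\theta^\nu=0$ with
a fixed Schwartz datum $\theta_0$. The drift is smooth and bounded, and
$\partial_xb^\nu\ge-L$. Kato's inequality therefore gives
\[
\|\partial_x\theta^\nu(t)\|_{L^1}\le\|\theta_0'\|_{L^1},\qquad
\|\theta^\nu(t)\|_{L^1}\le e^{Lt}\|\theta_0\|_{L^1}.
\]
Taking $\theta^\nu=u^\nu$, we see that $b^\nu$ is bounded on $[0,T]\times\R$
uniformly in $\nu$. The weight $\omega=(1+x^2)^{\beta/8}$ has bounded $\omega'$
and $\Lambda^\beta\omega$, so $\int\omega|\theta^\nu|$ is also uniformly bounded
on $[0,T]$. Finally, $\partial_t\theta^\nu$ is bounded in $W^{-2,1}$. Hence
$(\theta^\nu)$ is precompact in $C([0,T];L^1)$.

Along a subsequence, $u^\nu\to u$ and $\theta^\nu\to\theta$ in this space for
every $T$. Then $b^\nu\to b$ uniformly on $[0,T]\times\R$. So $u$ is an entropy
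solution satisfying \eqref{oleinik}, and $\partial_t\theta=b\,\partial_x\theta$.

Let $\bar u$ be the smooth inviscid solution and $w=u-\bar u$. For every label
$a$ that has met no other label by time $t$, Lemma \ref{lagr} gives
\[
w(t,X(t,a))=\int_0^t\big((K*w)\,\partial_x\bar u\big)(s,X(s,a))\,ds .
\]
Integrating with respect to $dX(t,a)$ and using \eqref{sticky}, we obtain
\[
\|w(t)\|_{L^1}\le e^{Lt}\int_0^t\|K*|\partial_x\bar u|\|_\infty\|w\|_{L^1}\,ds .
\]
Thus $w=0$ as long as $\bar u$ exists.

c) Let $0\le\theta_0\in C_c^\infty$ satisfy $\theta_0-L\le\mu(0,\cdot)$, and put
$\phi=\theta^\nu-L$. As long as $\gamma t\sup\phi<1$, the function
$R=\phi/(1-\gamma t\phi)$ is a convex function of $\phi$. It therefore satisfies
$\mathcal LR\le\gamma R^2$, and $R\le\mu^\nu$ by \eqref{riccati}. Since
$\mu^\nu$ is bounded on bounded time intervals, $\gamma t\sup\phi<1$ for all
$t$.

In the limit, $\gamma t(\theta-L)\le1$ almost everywhere. By Lemma \ref{lagr},
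the set of labels with $\gamma t(\theta_0-L)>1$ has a null image under
$X(t,\cdot)$. We can choose $\theta_0$ so that this set contains any given
compact subinterval of the interval in the statement.
\end{proof}

\section{Auxiliary lemmas}\label{sec3}

From now on $u$ is an arbitrary entropy solution with datum $u_0\in\mathcal D$.
The map $u(t,x)\mapsto-u(t,-x)$ preserves entropy solutions and exchanges the
two humps, so it is enough to study the positive one. We assume that it is
present and that its top is at $0$. Then
\[
\{u_0>0\}=(a_l,a_r),\qquad u_0'>0\ \text{ on }(a_l,0),\qquad
u_0'<0\ \text{ on }(0,a_r),
\]
where $-\infty\le a_l<0<a_r\le\infty$. Put $H=u_0(0)$. We often omit the time
variable.

For a set $E$ of labels, its contribution to $\mu$ is
\[
\mu_E(x)=\int_EK(x-X(a))\,u_0'(a)\,da .
\]
Integration by parts gives
\begin{align}
\mu_{(-\infty,p)}(x)&=\int_{y<X(p)}|K'(x-y)|\,\big(u_0(p)-u(y)\big)\,dy,
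&&x>X(p),\label{left}\\
\mu_{(q,\infty)}(x)&=-\int_{y>X(q)}|K'(x-y)|\,\big(u_0(q)-u(y)\big)\,dy,
&&x<X(q).\label{right}
\end{align}
If $a_l<p\le0\le q<a_r$, both integrands are nonnegative. This proves the first
lemma.

\begin{lem}\label{tails}
Let $a_l<p\le0\le q<a_r$. Then $\mu_{(-\infty,p)}$ is nonnegative and
nonincreasing on $x>X(p)$, and $\mu_{(q,\infty)}$ is nonpositive and
nonincreasing on $x<X(q)$.
\end{lem}

Put $w(s)=u_0'(-s)$. We fix $s_0>0$ so small that $-2s_0>a_l$, that $w$ is
increasing on $[0,2s_0]$, and that
\begin{equation}\label{kappa}
\kappa:=\frac1{m_0}\int_0^{s_0}\Big(\frac s{s_0}\Big)^{\alpha-1}w(s)\,ds<\frac1\alpha,
\qquad m_0:=\int_0^{s_0}w(s)\,ds .
\end{equation}
This is possible because $u_0''(0)<0$, so that
$\kappa\to\frac2{1+\alpha}<\frac1\alpha$ as $s_0\to0$.

\begin{lem}[Concavity below the top]\label{concave}
For every $t\ge0$, the function $r(t,s)=X(t,0)-X(t,-s)$ is concave in
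$s\in[0,s_0]$.
\end{lem}

\begin{proof}
Fix $T$ with $r(T,s_0)>0$; at other times there is nothing to prove. By
\eqref{sticky}, $r(t,s_0)\ge2c_1>0$ on $[0,T]$. For $0\le s\le2s_0$ we have
\begin{equation}\label{req}
\partial_tr(s)=-\int_0^{2s_0}\big[k(r(s'))+k(r(s)-r(s'))\big]w(s')\,ds'+F(t,r(s)),
\end{equation}
where
\[
F(t,y)=-\int_{X(0)-y}^{X(0)}\big(\mu_{(-\infty,-2s_0)}+\mu_{(0,\infty)}\big)\,dx,
\qquad 0\le y\le r(t,2s_0).
\]
The function $F$ is continuous, uniformly H\"older in $y$, and vanishes at
$y=0$. By Lemma \ref{tails} it is concave in $y$.

\emph{Step 1: regularization.} For $\varepsilon=1/n$, let $F_\varepsilon(t,\cdot)$
be the $n$th Bernstein polynomial of $F(t,\cdot)$ on $[0,r(t,2s_0)]$, extended
affinely to a $C^1$ function on $\R$. It is concave and vanishes at $0$. Its
derivative is bounded and Lipschitz. Also $F_\varepsilon\to F$ uniformly on the
domain of $F$, and $k_\varepsilon\to k$ uniformly.

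Let $z$ solve \eqref{req} with $k_\varepsilon,F_\varepsilon$ in place of $k,F$,
and with $z(0,s)=s$. This is a globally Lipschitz equation. Its solution is
$C^1$ and increasing in $s$, and $z(t,0)=0$. The function $f=\log\partial_sz$
satisfies
\begin{equation}\label{feq}
\partial_tf(s)=-\int_0^{2s_0}K_\varepsilon(z(s)-z(s'))\,w(s')\,ds'
+\partial_yF_\varepsilon(t,z(s))=:\mathcal G[f](s).
\end{equation}

\emph{Step 2: reflection.} Fix $\xi\in(0,s_0]$. We claim that
\begin{equation}\label{order}
f(\xi+h)\le f(\xi-h)\qquad\text{for }0\le h\le\xi
\end{equation}
at all times. We first show that every continuous $f$ satisfying \eqref{order},
with $z=\int_0^se^f$, obeys
\begin{equation}\label{Gorder}
\mathcal G[f](\xi+h)\le\mathcal G[f](\xi-h).
\end{equation}
The last term in \eqref{feq} respects this inequality by concavity. So does the
part of the integral over $s'>2\xi$. In the remaining part we pair the labels
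$s'=\xi\pm h'$, $0<h'<\xi$. Put
\[
P=z(\xi+h)-z(\xi),\qquad M=z(\xi)-z(\xi-h),
\]
and define $\tilde P,\tilde M$ in the same way with $h'$ in place of $h$. We need
$w(\xi+h')B_+\ge w(\xi-h')B_-$, where
\[
B_+=K_\varepsilon(P-\tilde P)-K_\varepsilon(M+\tilde P),\qquad
B_-=K_\varepsilon(M-\tilde M)-K_\varepsilon(P+\tilde M).
\]
Since $w$ is nonnegative and increasing, it suffices to show $B_+\ge0$ and
$B_+\ge B_-$.

By \eqref{order}, $P\le M$ and $\delta:=|M-\tilde M|-|P-\tilde P|\ge0$. Hence
$|P-\tilde P|\le M+\tilde P$, and $B_+\ge0$. If $h'\le h$, then
$M+\tilde P=P+\tilde M+\delta$, and $B_+\ge B_-$ because $K_\varepsilon$
decreases on $[0,\infty)$. If $h'>h$, put $x=\tilde P-P$ and $y=M+\tilde P$, so
that $0\le x\le y$. Then
\[
B_+-B_-=\big[K_\varepsilon(x)-K_\varepsilon(x+\delta)\big]
-\big[K_\varepsilon(y)-K_\varepsilon(y+\delta)\big]\ge0
\]
by convexity. This proves \eqref{Gorder}.

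For the solution of \eqref{feq}, let
$\Theta(t)=\max_h\big(f(\xi+h)-f(\xi-h)\big)\ge0$. Replacing $f(\xi+h)$ by
$\min\{f(\xi+h),f(\xi-h)\}$ changes $f$ by at most $\Theta$ and yields
\eqref{order}. Since $\mathcal G$ is Lipschitz on bounded sets in the uniform
norm, \eqref{Gorder} gives $\Theta(t)\le C_\varepsilon\int_0^t\Theta$. So
$\Theta=0$, as claimed. As $\xi$ is arbitrary, $z(t,\cdot)$ is concave on
$[0,s_0]$.

\emph{Step 3: convergence.} Let $D(t)=\max_s|z-r|$. While $D\le c_1$, Step 2
gives $z(s)\gtrsim s$ on $[0,2s_0]$, uniformly in $\varepsilon$. Hence
$\int z^{\alpha-1}w\,ds\lesssim1$.

Suppose that $z(s)-r(s)=D$, and compare the terms of the two equations at $s$.
First,
\[
\int|k(z(s'))-k(r(s'))|\,w(s')\,ds'\lesssim D\int z^{\alpha-1}w\,ds'\lesssim D .
\]
Second, $k(z(s)-z(s'))\ge k(r(s)-r(s'))$ for every $s'$, which is the favorable
sign. Third, by concavity,
\[
F_\varepsilon(t,z(s))-F_\varepsilon(t,r(s))\le F_\varepsilon(t,D)=F(t,D)+o(1).
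\]
Using $\mu\ge-L$, then \eqref{mean} and $r+D\ge z$, we get
\[
F(t,D)\le LD+\int_{X(0)-D}^{X(0)}\mu_{(-2s_0,0)}\,dx
\le LD+CD\int z^{\alpha-1}w\,ds'\lesssim D .
\]
The case $r(s)-z(s)=D$ is the same. Therefore $D'\le CD+o(1)$ while $D\le c_1$,
with $C$ independent of $\varepsilon$. So $z\to r$ uniformly on $[0,T]$, and the
lemma follows.
\end{proof}

For $0<\lambda<H$, let $p_\lambda<0<q_\lambda$ be the two points where
$u_0=\lambda$. The next lemma says that the part of the hump above a level cannot
collapse unless a definite piece below that level collapses with it.

\begin{lem}[Collapse of a hump]\label{hump}
For each $\lambda\in(0,H)$ there is $h\in(0,\lambda)$ such that
\[
X(t,p_\lambda)=X(t,q_\lambda)\quad\Longrightarrow\quad
X(t,p_{\lambda-h})=X(t,q_\lambda).
\]
The number $h$ can be chosen uniformly for $\lambda$ in a compact subset of
$(0,H)$.
\end{lem}

\begin{proof}
Write $p=p_\lambda$, $q=q_\lambda$, $p'=p_{\lambda-h}$ and $v=(u-\lambda)_+$.
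Define
\[
\mathcal M(t)=\int v\,dx=-\int_p^qX(t,a)u_0'(a)\,da,\qquad
I=[X(p'),X(p)],\qquad \ell(t)=|I| .
\]
Choose $h$ so that $\ell(0)<\mathcal M(0)/H$. This can be done locally uniformly
in $\lambda$. While $\ell$ and $\mathcal M$ are positive,
\begin{equation}\label{ratio}
\frac d{dt}\log\frac\ell{\mathcal M}
=\frac1{\mathcal M}\int v\,\mu\,dx-\frac1\ell\int_I\mu\,dx .
\end{equation}
We split $\mu$ into three parts.

The part $\mu_{(-\infty,p')}+\mu_{(q,\infty)}$ is nonincreasing on
$(X(p'),X(q))$, and $v$ is supported in $[X(p),X(q)]$. So its contribution to
\eqref{ratio} is nonpositive.

The part $\mu_{(p,q)}=\partial_xK*v$ is nonnegative on $I$. Since $k$ is odd,
\[
\int v\,\mu_{(p,q)}\,dx=-\int_p^q\!\!\int_p^qk(X(a)-X(a'))u_0'(a)u_0'(a')\,da\,da'=0 .
\]
So its contribution is nonpositive too.

The part $\mu_{(p',p)}$ is generated by a positive measure of mass $h$ on $I$. By
\eqref{mean}, its mean over $I$ is at least $hK(\ell)/\alpha$. Since
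$0\le v\le H$,
\[
\int v\,\mu_{(p',p)}\,dx\le h\int v(x)K(x-X(p))\,dx
\le hH\,k\Big(\frac{\mathcal M}H\Big)=\frac{h\mathcal M}\alpha K\Big(\frac{\mathcal M}H\Big).
\]
Altogether,
\[
\frac d{dt}\log\frac\ell{\mathcal M}\le\frac h\alpha
\Big(K\Big(\frac{\mathcal M}H\Big)-K(\ell)\Big).
\]
The right-hand side is negative when $\ell<\mathcal M/H$. Also $\ell$ remains
zero once it vanishes. Hence $\ell\le\mathcal M/H$ for all time, which proves the
lemma.
\end{proof}

Define
\[
[a_-(t),a_+(t)]=\{a:X(t,a)=X(t,0)\},\qquad
T_0=\inf\{t:r(t,s_0)=0\}\in(0,\infty].
\]
By \eqref{sticky} and the continuity of $X$, the function $a_+$ is nondecreasing
and right-continuous.

\begin{lem}[No cusp at the top]\label{crest}
If $t<T_0$, then $a_\pm(t)=0$. If $a_+(T)<a_r$, then there is $h_0>0$ such that
\begin{equation}\label{gap}
u(t,y)\le u_0(a_+(t))-h_0\qquad\text{for }T_0\le t\le T\text{ and a.e. }y<X(t,0).
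\end{equation}
\end{lem}

\begin{proof}
For $t<T_0$, Lemma \ref{concave} gives $a_-(t)=0$. Then \eqref{up} gives
$u_0(a_+(t))\ge H$, so $a_+(t)=0$.

Let $T_0\le t\le T$, so that $a_-(t)\le-s_0$. Put $\lambda=u_0(a_+(t))$. To the
left of $X(t,0)$ we have $u\le u_0(-s_0)=H-m_0$. This suffices when
$\lambda\ge H-m_0/2$. Otherwise $\lambda$ lies in the compact interval
$[u_0(a_+(T)),H-m_0/2]\subset(0,H)$. By \eqref{up}, $a_-(t)\le p_\lambda$. By
Lemma \ref{hump}, $a_-(t)\le p_{\lambda-h}$. Hence $u\le\lambda-h$ to the left of
$X(t,0)$.
\end{proof}

\section{Uniqueness after blowup}\label{sec4}

We now estimate the compression of the decreasing side of the hump. At time $t$
this side consists of the labels $a_+(t)<a<a_r$. For such labels put
\begin{gather*}
d(t,a)=X(t,a)-X(t,0)>0,\qquad \Delta(t,a)=X(t,a)-X(t,-s_0),\\
Y(t,a)=\partial_aX(t,a),\qquad \Sigma(t,a)=\int_0^t\Delta(s,a)^{\alpha-1}\,ds .
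\end{gather*}
Note that $\Delta\ge d$, with equality for $t\ge T_0$.

The function $b(t,\cdot)$ is locally absolutely continuous, and $X(t,\cdot)$ is
monotone and Lipschitz. By the chain rule and Fubini's theorem,
\[
Y(t,a)=1-\int_0^t\mu(s,X(s,a))\,Y(s,a)\,ds\qquad\text{for a.e. }a,
\]
where the integrand is zero if $Y=0$. We use the version of $Y$ that is
continuous in $t$. For a.e.\ $(s,a)$ with $Y>0$, the integral defining $\mu$ at
$X(s,a)$ converges absolutely. At such a point $\mu_{(a,\infty)}$ is continuous
from the left. So $\mu_{(a_+,a)}$ and $\mu_{(a,\infty)}$ are nonpositive there,
and \eqref{left} gives $\mu\le2\|u_0\|_\infty K(d)$. Consequently, for a.e.\
$a\in(a_+(t),a_r)$,
\begin{equation}\label{Y}
Y(t,a)=\exp\Big(-\int_0^t\mu(s,X(s,a))\,ds\Big)
\ge\exp\Big(-C\int_0^td(s,a)^{\alpha-1}\,ds\Big).
\end{equation}
All statements about $Y$ below hold for a.e.\ label.

\begin{lem}\label{jac}
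Let $a_+(T)<a_1<a_r$. There are $\sigma\in(0,1-\alpha)$ and $c>0$ such that, for
$t\le T$ and $a_+(t)<a<a_1$,
\begin{equation}\label{power}
Y\gtrsim\Delta^{1-\sigma},\qquad \Delta\lesssim e^{-c\Sigma}.
\end{equation}
Moreover $Y(t,a)\approx Z(t,a)$ on this set, where $Z$ is nondecreasing in $a$.
\end{lem}

\begin{proof}
Fix $a_2\in(a_1,a_r)$. We prove \eqref{power} for all labels $a<a_2$. On this
range $\Delta\lesssim1$.

\emph{Step 1: a differential inequality.} Let $x=X(a)$, and let $\bar\mu$ be the
mean of $\mu$ over $[X(-s_0),x]$. Then
\[
\frac d{dt}\log\frac Y\Delta=\bar\mu-\mu(x).
\]
A part of $\mu$ that is nonincreasing on this interval contributes a nonnegative
amount. This applies to $\mu_{(a,\infty)}$. Put
\[
\eta(t,a)=u_0(a_+(t))-u_0(a).
\]
The part $\mu_{(a_+,a)}$ is nonpositive, so by \eqref{mean} it contributes at
least $-2\eta K(\Delta)/\alpha$. It remains to consider $\mu_{(-\infty,a_+)}$.

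Let $t<T_0$, so that $a_+=0$. The part $\mu_{(-\infty,-s_0)}$ is nonincreasing.
The mean of $\mu_{(-s_0,0)}$ is at least $m_0K(\Delta)/\alpha$. By Lemma
\ref{concave}, $x-X(-s)\ge\Delta s/s_0$ for $0\le s\le s_0$. Hence
$\mu_{(-s_0,0)}(x)\le\kappa m_0K(\Delta)$. The contribution is thus at least
$(\frac1\alpha-\kappa)m_0K(\Delta)$, which is positive by \eqref{kappa}.

Let $t\ge T_0$. By \eqref{left} and \eqref{gap}, the function
$\mu_{(-\infty,a_+)}-h_0K(\cdot-X(0))$ is nonincreasing to the right of $X(0)$.
The contribution is thus at least $(\frac1\alpha-1)h_0K(\Delta)$.

So there are $\eta_0,c>0$ such that
\begin{equation}\label{diffineq}
\frac d{dt}\log\frac Y\Delta\ge c\,\Delta^{\alpha-1}
\qquad\text{whenever }\eta(t,a)\le2\eta_0 .
\end{equation}

\emph{Step 2: induction on the level.} The function $\eta$ is nonincreasing in
$t$. Let $t_a$ be the first time in $[0,T]$ at which $\eta(t,a)\le2\eta_0$, and
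let $t_a=T$ if there is none. Suppose that, on some set of labels,
\begin{equation}\label{far}
d(t,a)\gtrsim1\qquad\text{for }t<t_a .
\end{equation}
We check that \eqref{power} holds on that set. For $t\le t_a$ we have
$Y\approx\Delta\approx1$ and $\Sigma\lesssim1$, by \eqref{Y} and because
$\Delta(0,a)\ge s_0$. For $t>t_a$, \eqref{diffineq} gives
$Y\gtrsim\Delta e^{c\Sigma}$. Since $Y\le e^{LT}$, we get
$\Delta\lesssim e^{-c\Sigma}$. By \eqref{holder},
$|\partial_t\log\Delta|\lesssim\Delta^{\alpha-1}$, so
$e^{C\Sigma}\ge s_0/\Delta$. Hence $Y\gtrsim\Delta^{1-\sigma}$ for a fixed small
$\sigma>0$.

We prove \eqref{far} for the labels with $u_0(a)\ge H-j\eta_0$, by induction on
$j$. Only finitely many steps are needed. For $j\le2$ we have $t_a=0$. Assume the
claim for $j$. Let $u_0(a)\ge H-(j+1)\eta_0$ and $t<t_a$. Since
$\eta(t,a)>2\eta_0$, there is $a'\in(a_+(t),a)$ with
\[
u_0(a')=u_0(a)+\eta_0,\qquad a'-a_+(t)\ge\eta_0/\|u_0'\|_\infty .
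\]
On $(a_+(t),a')$ the induction hypothesis gives
$\partial_ad=Y\gtrsim d^{1-\sigma}$. Therefore
$d(t,a)^\sigma\ge d(t,a')^\sigma\gtrsim a'-a_+(t)\gtrsim1$. This proves
\eqref{far}, and with it \eqref{power}.

\emph{Step 3: monotonicity.} Let $a<a_1$, and write
\[
\mu=\mu_{(-\infty,a_+)}+\mu_{(a_+,a_2)}+\mu_{(a_2,\infty)}
\]
at the point $X(a)$. By \eqref{sticky} and \eqref{Y}, $X(a_2)-X(a_1)\gtrsim1$. So
the last term is bounded. By \eqref{power}, a change of variables, and
$\alpha+\sigma<1$,
\[
|\mu_{(a_+,a_2)}(X(a))|\lesssim\int_0^\infty|\Delta-y|^{\alpha-1}y^{\sigma-1}\,dy
\lesssim\Delta^{\alpha+\sigma-1}.
\]
The time integral of the right-hand side is
$\int\Delta^\sigma\,d\Sigma\lesssim\int e^{-c\sigma\Sigma}\,d\Sigma\lesssim1$.
Hence
\[
Y(t,a)\approx Z(t,a):=\exp\Big(-\int_0^t\mu_{(-\infty,a_+(s))}(s,X(s,a))\,ds\Big).
\]
The integrand is nonincreasing in $a$. This follows from Lemma \ref{tails} for
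$s<T_0$, and from \eqref{left} and \eqref{gap} for $s\ge T_0$.
\end{proof}

Let $n_t$ be the image under $X(t,\cdot)$ of the measure $|u_0'|\,da$ on
$(a_+(t),a_r)$. We set $n_t=0$ if $a_+(t)\ge a_r$. Define
\[
N_\varepsilon(t)=\sup_{x\in\R}\int K_\varepsilon(x-y)\,dn_t(y).
\]

\begin{prop}[A logarithmic bound]\label{log}
For every $t_0\ge0$ and $\delta>0$ there are $\tau>0$ and $C_\delta$ such that
\[
\int_{t_0}^{t_0+\tau}N_\varepsilon(t)\,dt\le\delta\log\frac1\varepsilon+C_\delta,
\qquad0<\varepsilon<1 .
\]
\end{prop}

\begin{proof}
We may assume $a_+(t_0)<a_r$. By right-continuity we can fix $T>t_0$ and $a_1$
as in Lemma \ref{jac}. A set of labels on which $Y\gtrsim1$ gives a part of $n_t$
with bounded density and finite mass. Its contribution to $N_\varepsilon$ is
bounded.

If $t_0<T_0$, take $t_0+\tau<\min\{T_0,T\}$. Then $\Delta\gtrsim1$, and
$Y\gtrsim1$ on $(0,a_r)$ by \eqref{power} and \eqref{Y}. This settles that case.

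Let $t_0\ge T_0$, so that $d=\Delta$ for $t\ge t_0$. Put
$a_*=a_+(t_0)+\delta_1<a_1$, where $\delta_1>0$ is small. Choose $\tau\le T-t_0$
with $a_+(t_0+\tau)<a_*$. By \eqref{sticky} and \eqref{Y}, we have
$Y\ge c(\delta_1)$ for $a\ge a_*$ and $t\le t_0+\tau$. So only the labels in
$(a_+(t),a_*)$ remain.

If $\varphi\ge0$ is nonincreasing on $(0,\infty)$, then for every $x$
\[
\int_0^\infty K_\varepsilon(x-y)\varphi(y)\,dy\le2\int_0^\infty K_\varepsilon(y)\varphi(y)\,dy .
\]
Indeed, this holds when $\varphi$ is the indicator of an interval $(0,R)$, and
the general case follows by superposition. By Lemma \ref{jac}, the density $1/Y$
is comparable to a nonincreasing function of $d$. Therefore
\[
\sup_x\int_{a_+(t)}^{a_*}K_\varepsilon(x-X(a))\,|u_0'(a)|\,da
\lesssim\int_{a_+(t)}^{a_*}K_\varepsilon(\Delta(t,a))\,da .
\]
For each label, integrate over the times at which $a>a_+(t)$. By \eqref{power},
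\[
\int K_\varepsilon(\Delta)\,dt\lesssim
\int\min\Big\{1,\Big(\frac\Delta\varepsilon\Big)^{1-\alpha}\Big\}\,d\Sigma
\lesssim1+\log\frac1\varepsilon .
\]
The remaining labels thus contribute at most $C\delta_1(1+\log\frac1\varepsilon)$,
where $C$ does not depend on $\delta_1$. Take $\delta_1\le\delta/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Theorem \ref{thm2} b), it suffices to prove uniqueness. Let $u$ and $\tilde u$
be entropy solutions with datum $u_0\in\mathcal D$. We mark all objects attached
to $\tilde u$ with a tilde. Let $n_t^-$ be the analogue of $n_t$ for the negative
hump. Let $\mathcal N_\varepsilon(t)$ be the sum of the quantities
$N_\varepsilon(t)$ for both humps of both solutions, an absent hump counting as
zero. Then $\mathcal N_\varepsilon$ satisfies the conclusion of Proposition
\ref{log}. Put
\[
D(t)=\sup_a|X(t,a)-\tilde X(t,a)| .
\]

\emph{Step 1: comparison of the solutions.} Fix $t$ with $D=D(t)>0$. For all but
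countably many $y$, there are unique labels $\tilde a$ and $a$ with
$\tilde X(\tilde a)=y$ and $X(a)=y+D$. They satisfy $\tilde a\le a$, and
$\tilde X$ maps $[\tilde a,a]$ into $[y,y+2D]$. We claim that the positive part
$u_0^+$ of $u_0$ satisfies
\begin{equation}\label{plus}
u_0^+(\tilde a)-u_0^+(a)\le\tilde n_t([y,y+2D]).
\end{equation}
If $\tilde a\ge\tilde a_+$, this follows from the definition of $\tilde n_t$.
Otherwise $\tilde a<\tilde a_-$, because $\tilde a$ is the only preimage of $y$.
Then \eqref{up} gives
\[
u_0^+(\tilde a)\le u_0^+(\tilde a_-)\le u_0^+(\tilde a_+).
\]
If $a\le\tilde a_+$, the left-hand side of \eqref{plus} is nonpositive, since
$u_0^+$ is unimodal. If $a>\tilde a_+$, it is at most
$u_0^+(\tilde a_+)-u_0^+(a)\le\tilde n_t([y,y+2D])$. This proves \eqref{plus}.

The symmetry $u\mapsto-u(t,-x)$ gives the corresponding bound for the negative
part, with the two solutions exchanged. Adding the two bounds,
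\[
\tilde u(y)-u(y+D)\le\tilde n_t([y,y+2D])+n_t^-([y-D,y+D]).
\]
We convolve with $K$ and use \eqref{mean} to obtain
\begin{equation}\label{velocity}
\tilde b(t,x)-b(t,x+D)\le C_\alpha D\,\mathcal N_D(t)\qquad\text{for all }x .
\end{equation}
The same holds with $b$ and $\tilde b$ exchanged.

\emph{Step 2: conclusion.} The difference $X-\tilde X$ is a $C^1$ function of
time with values in $L^\infty$, and its derivative is $\tilde b(\tilde X)-b(X)$.
Apply \eqref{velocity} and \eqref{holder} at labels where $|X-\tilde X|$ is
close to its supremum. This gives
\[
D'\le C_\alpha D\,\mathcal N_D\qquad\text{a.e. on }\{D>0\}.
\]
Suppose $D(t_0)=0$. Take $\tau$ from Proposition \ref{log}, applied to
$\mathcal N_\varepsilon$ with $\delta=1/(2C_\alpha)$. Since
$\mathcal N_\varepsilon$ is nonincreasing in $\varepsilon$, Gronwall's inequality
for $\max\{D,\varepsilon\}$ gives
\[
D(t)\le\varepsilon\exp\Big(C_\alpha\int_{t_0}^{t_0+\tau}\mathcal N_\varepsilon\,dt\Big)
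\le C\varepsilon^{1/2},\qquad t_0\le t\le t_0+\tau .
\]
Letting $\varepsilon\to0$, we find $D=0$ on $[t_0,t_0+\tau]$. As $D$ is
continuous and $D(0)=0$, it vanishes for all time. By Lemma \ref{lagr},
$u=\tilde u$.
\end{proof}

\end{document}
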